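\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{ques}[tm]{Question}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{tm*}{Theorem}
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\newcommand{\om}{\omega}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\cHull}{\mathrm{cHull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Coll}{\mathrm{Col}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rg}{\mathrm{rg}}
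\newcommand{\rSigma}{\mathrm{r}\Sigma}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\sub}{\subseteq}
\newcommand{\sats}{\models}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\pvec}{\vec{p}}

\title{Fine structure and $\om_1$-iterability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlutzenberg proved that solidity, universality and condensation follow from normal $(\om_1+1)$-iterability, and asked whether $\om_1$-iterability is enough, either for normal trees or for stacks. Working in $\ZFC$, we show that (i) it is not enough, provided there are mice slightly past a measurable Woodin cardinal over all countable premice. We construct a countable $(0,\om_1,\om_1)$-iterable premouse which is neither $1$-solid nor $1$-universal, and which is finitely generated but is not an iterate of its core. Condensation also fails for sound $(\om,\om_1,\om_1)$-iterable premice.

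On the other hand, (ii) $\om_1$-iterability is enough for small premice. An $m$-sound, $(m,\om_1)$-iterable premouse is $(m+1)$-solid and $(m+1)$-universal as soon as some $\om$-mouse below a measurable Woodin cardinal is not one of its initial segments.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and goals}

The basic fine structural properties of a premouse are proved by comparison, and so they require an iterability hypothesis. The classical arguments \cite{fsit}, \cite{outline} use the weak Dodd--Jensen lemma of Neeman and Steel \cite{wDJ}, and with it a strategy for transfinite stacks of trees. Schlutzenberg showed that a strategy for single normal trees will do.

\begin{fact}[Schlutzenberg \cite{fsfni}]\label{fact:source}
Let $m<\om$ and let $M$ be an $m$-sound, $(m,\om_1+1)$-iterable premouse. Then $M$ is $(m+1)$-solid and $(m+1)$-universal, and satisfies $(m+1)$-condensation. If $M=\Hull_{m+1}^M(\rho_{m+1}^M\cup\{x\})$ for some $x$, then $M$ is a finite iterate of its $(m+1)$th core.
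\end{fact}

In these arguments $M$ can be taken countable, and then every comparison that is actually analysed is countable. The trees of length $\om_1$ serve to show that various processes stop. So it is natural to hope that the ``$+1$'' can be removed too. The first question at the end of \cite{fsfni} asks whether the fine structural properties follow from $(m,\om_1)$-iterability, or at least from $(m,\om_1,\om_1)$-iterability, in which player II must handle every countable stack of countable trees.

Under $\mathrm{AD}$ they do, since $\om_1$ is then measurable. In $\ZFC$ the two hypotheses differ, and the weaker one is often all that is available. It is the notion used by M\"uller, Schindler and Woodin \cite{msw} for mice obtained from determinacy, and it is what the self-iterability theorem of Schindler and Steel \cite{sile} gives at $\om_1$; see also \cite[\S3]{odle}. The closest earlier counterexample I know of is the non-solid premouse of \cite[\S4]{fsfni}, but that premouse is not $\om_1$-iterable. Our goal is to answer the question in the presence of sufficiently large mice.

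\subsection{Results}

The background theory is $\ZFC$. The counterexample uses the following hypothesis.
\begin{itemize}
\item[$(\dagger)$] For $B=\emptyset$ and for every countable premouse $B$, there is a countable, $(0,\om_1,\om_1+1)^*$-iterable $B$-premouse which satisfies $\ZFC$ + ``there is a measurable Woodin cardinal with an inaccessible above it''.
\end{itemize}
This is a relativized and slightly stronger form of the hypothesis from which Steel and Woodin derived $\Sigma^2_1$-absoluteness; see \cite{farah}. I do not know a derivation of it from a large cardinal axiom. No assumption on the size of the continuum is needed.

\begin{tm*}[Failure of fine structure, \ref{tm:main}]
Assume $(\dagger)$. There is a countable, $(0,\om_1,\om_1)$-iterable premouse $M$ which is neither $1$-solid nor $1$-universal. It is the $\rSigma_1$-hull of a single ordinal, but is not an iterate of its core. Moreover, condensation fails for fully elementary maps between sound, $(\om,\om_1,\om_1)$-iterable premice.
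\end{tm*}

Thus under $(\dagger)$, each of the four conclusions of Fact \ref{fact:source} can fail when $\om_1+1$ is lowered to $\om_1$, even if we allow stacks again in exchange. The second theorem gives a range in which the bound can be lowered.

\begin{tm*}[Fine structure from $\om_1$-iterability, \ref{tm:positive}]
Let $M$ be an $m$-sound, $(m,\om_1)$-iterable premouse. Suppose that some $\om$-mouse below a measurable Woodin is not an initial segment of $M$. Then $M$ is $(m+1)$-solid and $(m+1)$-universal. If $M$ is countable then it is $(m,\om_1+1)$-iterable.
\end{tm*}

Under $(\dagger)$ this covers all tame premice, and more (Corollary \ref{cor:tame}). Our counterexample to solidity and universality has degree $m=0$, and we do not treat Dodd-soundness or the initial segment condition; see \S\ref{sec:conclusion}.

\subsection{Notation and terminology}

We follow \cite{fsfni} and \cite{outline}. Premice have Mitchell--Steel indexing, all their proper segments are sound, and soundness includes solidity. The segment of $M$ of height $\alpha$ is $M|\alpha$, its passive reduct is $M||\alpha$, and $\J(M)$ is the next level after $M$. We write $\Hull^M_{k+1}(X)$, $\cHull^M_{k+1}(X)$ and $\Th^M_{k+1}(X)$ for the $\rSigma_{k+1}$ hull, its collapse and its theory. For type 3 premice these refer to the squash.

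An \emph{$\om$-premouse} is a sound premouse $N$ with $\rho_\om^N=\om$. It is pointwise definable, and so is determined by its theory. An \emph{$\om$-mouse} is an $(\om,\om_1+1)$-iterable $\om$-premouse. An \emph{$\om$-segment} of $M$ is an $\om$-premouse $N\ins M$. We call an $\om$-premouse \emph{good} if it is $(\om,\om_1,\om_1)$-iterable. The games are those of \cite[\S4]{outline}, so player I may drop at the start of a round. In the $(k,\om_1,\om_1)$-game, player II can lose only at a countable stage.

A \emph{$B$-mouse} is a countable $B$-premouse which is $(k,\om_1,\om_1+1)^*$-iterable, where $k$ is the degree of soundness under discussion. An ordinal $\mu$ is a \emph{strong cutpoint} of $M$ if no extender $E$ of $M$ has $\crit(E)\leq\mu<\lh(E)$. Measurability and Woodinness in a premouse are understood to be witnessed by its sequence. A premouse is \emph{large} if it is passive and satisfies $\ZFC$ + ``there is a measurable Woodin cardinal''. It is \emph{small above $\beta$} if it has no large segment of height ${>\beta}$.

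\section{Proof outline}

Goodness is a $\Sigma^2_1$ property. In \S\ref{sec:abs} we show that a large mouse is correct about it. This adapts the proofs of $\Sigma^2_1$-absoluteness due to Woodin and to Steel. One consequence is that the least large mouse contains good $\om$-premice which themselves have large segments. Hence the good $\om$-premice form a tree which splits.

In \S\ref{sec:coding} we use this splitting to code any countable binary sequence into a good $\om$-premouse, coherently in the sequence. The difficulty is at limit stages, where the next level projecting to $\om$ must be shown to be sound, and we cannot appeal to Fact \ref{fact:source}. We handle this by placing recognizable levels along the way. They force each relevant hull to cut the structure at an earlier limit stage, where we have arranged the necessary instance of condensation by hand.

The existence of such a coding is again $\Sigma^2_1$, so it holds in the L\'evy collapse of a large mouse. This lets us present the whole collapse extension of a suitable mouse as an ordinary, $\om_1$-iterable premouse. In \S\ref{sec:main} we do this for an iterate of a mouse which has a measure on its first projectum $\kappa$. After the collapse, the missing theory of $\kappa$ is a missing real, while the theory of each finite subset of $\kappa$ is still present. So $\{\kappa\}$ is the standard parameter and has no solidity witness. This final configuration is modelled on the one in \cite[\S4]{fsfni}.

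The positive theorem is proved in \S\ref{sec:positive}, independently of the rest.

\section{Fine structural preliminaries}

We use two standard facts about relativized mice. The first follows from the usual comparison arguments; see \cite[\S\S3,5]{outline}, and for part 2 also \cite[\S1.2]{fsfni}.

\begin{fact}\label{fact:rel}
Let $B$ be a countable premouse.
\begin{enumerate}
\item Of any two sound $B$-mice which project to $B$, one is a segment of the other.
\item Let $H$ be a $k$-sound $B$-mouse which is the $\rSigma_{k+1}$-hull of $B\cup\{x\}$ for some $x$. Then the core $C$ of $H$ over $B$ is a sound $B$-mouse projecting to $B$. Every subset of $B$ which is $\rSigma_{k+1}^H$ in parameters is definable from parameters over $C$.
\end{enumerate}
\end{fact}

For the second, see \cite[\S1]{sile} and \cite[\S2.2]{gaps}.

\begin{fact}\label{fact:generic}
Let $S$ be a premouse with strong cutpoint $\theta<\OR^S$, and let $g$ be $S$-generic for a poset in $S|\theta$. Then $S[g]$ can be organized as an $(S|\theta,g)$-premouse, whose extenders are the canonical extensions of the extenders of $S$ indexed above $\theta$. Iterability of $S$ above $\theta$ transfers to $S[g]$. One recovers $S$ level by level, by restricting extenders. In particular, $\rSigma_1$ truth in $S$ reduces recursively to $\rSigma_1$ truth in $S[g]$ about the parameter $S|\theta$.
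\end{fact}

A $B$-premouse can be read as an ordinary potential premouse extending $B$, with $\OR^B$ as a strong cutpoint. Its levels need not then be sound in the ordinary sense, and we need a criterion for when they are.

\begin{dfn}
A \emph{successor base} is an $\om$-premouse $B$; we set $\beta(B)=\OR^B+\om$. A \emph{limit base} is a countable passive premouse $B$ which is the union of its proper $\om$-segments; we set $\beta(B)=\OR^B$.
\end{dfn}

\begin{lem}\label{lem:sound}
Let $B$ be a base, $\beta=\beta(B)$, and let $Q$ be a sound $B$-premouse properly extending $B$. If $B$ is a limit base, allow also $Q=B$, and assume that $Q$ and $B$ have the same reals. Suppose the proper segments of $Q$ are sound in the ordinary sense. Then, in the ordinary sense, either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q$ is sound and $\rho_\om^Q>\om$, or
\item for some $k$, $Q$ is $k$-sound, $\rho_{k+1}^Q=\om<\rho_k^Q$, and there is a finite $(k+1)$-solid $q\sub\OR^Q\setminus\beta$ with $Q=\Hull_{k+1}^Q(\beta\cup\{q,\pvec_k^Q\})$.
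\end{enumerate}
In case \textup{(b)}, let $Z_\gamma$ and $t_\gamma$ be the $\rSigma_{k+1}$ hull and theory of $\gamma\cup\{q,\pvec_k^Q\}$, for $\gamma<\beta$. Then each $Z_\gamma\cap\beta$ is an ordinal. If for every $\gamma<\beta$ either $Z_\gamma=Q$ or $t_\gamma\in Q$, then $Q$ is an $\om$-premouse.
\end{lem}

\begin{proof}
The two fine structures differ only in that hulls over $B$ automatically include $B\cup\{B\}$. So projecta, parameters and solidity agree as long as the projectum is ${>\beta}$. We may therefore assume there is a least $j$ with $\rho_j^Q\leq\beta$. Every ordinal below $\beta$ is countable in $Q$, so from this point on each projectum is $\beta$ or $\om$. If $j=0$ we get (a), or (b) with $q=\emptyset$.

Let $j>0$, and let $q'$ be the $j$th standard parameter of $Q$ over $B$. The ordinary $\rSigma_j$-hull of $\beta\cup\{q',\pvec_{j-1}^Q\}$ is $Q$, provided it has $B$ as an element. This can fail only if $B$ is a limit base and the hull contains no ordinal ${\geq\beta}=\om_1^Q$. In that case $q'=\emptyset$ and the hull is $B$; we replace $q'$ by $\{\beta\}$, whose solidity witness is $B$. Now if $\rho_j^Q=\om$ then (b) holds with $q=q'$. Otherwise $Q$ is $j$-sound with $\rho_j^Q=\beta$, and we get (a), or (b) with $q=\emptyset$.

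Assume (b). If $\xi\in Z_\gamma\cap\beta$ then $Z_\gamma$ contains a surjection from $\om$ onto $\xi+1$. So $Z_\gamma\cap\beta$ is an ordinal. Assume also the last hypothesis. Since $\rho_{k+1}^Q=\om$ and $Q=\bigcup_{\gamma<\beta}Z_\gamma$, some $t_\gamma$ is not in $Q$. So there is a least $\gamma<\beta$ with $Z_\gamma=Q$. It is not a limit ordinal, for then $\gamma\in Z_{\gamma'}$ for some $\gamma'<\gamma$, whence $\gamma\sub Z_{\gamma'}$. Let $p=q$ if $\gamma=0$, and $p=q\cup\{\gamma'\}$ if $\gamma=\gamma'+1$. Then $Q=\Hull^Q_{k+1}(\{p,\pvec_k^Q\})$. Also $p$ is solid, since in the second case $t_{\gamma'}\in Q$. Therefore $p=p_{k+1}^Q$ and $Q$ is sound.
\end{proof}

\begin{lem}\label{lem:glue}
Let $P$ be a $k$-sound premouse, $k\leq\om$, and let $B\ins P$ be a base whose height is a strong cutpoint of $P$. Suppose that $P$ is $(k,\om_1,\om_1)$-iterable above $\OR^B$ and every $\om$-segment of $B$ is good. Then $P$ is $(k,\om_1,\om_1)$-iterable.
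\end{lem}

\begin{proof}
Player II follows the strategy above $\OR^B$ until player I either starts a round by dropping into an $\om$-segment $N$ of $B$, or uses an extender indexed at or below $\OR^B$. Until then, $B$ is a segment of every model. In the second case the extender is the first of its round, and it belongs to the sequence of some $\om$-segment $N$ of $B$. Since $\rho_\om^N=\om$, any extender of that round which goes back to its first model is applied to a segment of $N$, at the degree it would have in an $\om$-maximal tree on $N$. So in either case the rest of the play is a play on $N$, and player II switches to a strategy for $N$.
\end{proof}

\section{Absoluteness of \texorpdfstring{$\om_1$}{omega1}-iterability}\label{sec:abs}

By a \emph{$\Sigma^2_1$ statement} about $z\in\HC$ we mean one of the form
\[ \exists\Gamma\sub\HC\ \big[(\HC,\in,\Gamma)\sats\psi(z)\big].\]
For example, ``$N$ is good'' is a $\Sigma^2_1$ statement about $N$. The following is Woodin's absoluteness theorem; see \cite[\S3.2]{larson} and \cite[\S1]{klz}.

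\begin{fact}[Woodin]\label{fact:woodin}
Let $\delta$ be a measurable Woodin cardinal, $\PP,\QQ\in V_\delta$ be posets, and $\varphi$ be a $\Sigma^2_1$ statement about an element of $\HC$. If $\PP$ forces $\varphi$ and $\QQ$ forces $\mathrm{CH}$, then $\QQ$ forces $\varphi$.
\end{fact}

Fact \ref{fact:woodin} also applies to $\delta$-cc posets $\PP,\QQ\sub V_\delta$. For we can use it in the ultrapower by a normal measure on $\delta$. That model has the same $H_{\delta^+}$ as $V$, so its extensions by such posets have the same subsets of $\HC$ as the corresponding extensions of $V$.

\begin{dfn}
A countable large premouse $Q$ is \emph{adequate}, as witnessed by $\mu<\delta$, if $\mu$ is a strong cutpoint of $Q$, $\delta$ is a measurable Woodin cardinal of $Q$, and $Q$ is $(0,\om_1,\om_1+1)^*$-iterable above $\mu$.
\end{dfn}

The next two lemmas are variants of the two halves of the Steel--Woodin argument presented in \cite{farah} and \cite{ds}. We give the proofs, since we need versions without $\mathrm{CH}$.

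\begin{lem}\label{lem:down}
Let $Q$ be adequate, as witnessed by $\mu<\delta$. Let $\varphi$ be a true $\Sigma^2_1$ statement about some $z\in\HC^Q$. Then $Q\sats\varphi$. Moreover, $\Coll(\om,{<\kappa})$ forces $\varphi$ over $Q$ whenever $\kappa\leq\delta$ is inaccessible in $Q$.
\end{lem}

\begin{proof}
Both $Q$ and these extensions satisfy $\mathrm{CH}$. So by Fact \ref{fact:woodin} in $Q$, it suffices to show that some condition in the $\delta$-generator extender algebra of $Q$ forces $\varphi$. We form this algebra using the extenders $E$ with $\mu<\crit(E)$ such that $\nu(E)$ is inaccessible and below $\delta$. It is $\delta$-cc, and any subset of $\delta$ satisfying its axioms is generic; see \cite[\S7.2]{outline}, \cite{farah}.

Let $\Gamma$ witness $\varphi$, and let $\Sigma$ be a normal $(\om_1+1)$-strategy for $Q$ above $\mu$. For a large regular $\chi$, take a continuous chain $\langle Y_\alpha\rangle_{\alpha<\om_1}$ of countable elementary substructures of $H_\chi$, with $\langle Y_\xi\rangle_{\xi\leq\alpha}\in Y_{\alpha+1}$. We put $Q,\Sigma,\Gamma$ and a wellorder of $\HC$ into $Y_0$. Let $Y=\bigcup_\alpha Y_\alpha$. Let $r_\alpha\sub\om$ be the least code for $(Y_\alpha\cap\HC,\in,\Gamma\cap Y_\alpha)$, and let
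\[ D=\{\om\alpha+n\mid \alpha<\om_1\text{ and }n\in r_\alpha\}.\]
Every proper initial segment of $D$ belongs to $Y$.

We define a tree $\Tt$ on $Q$ via $\Sigma$, with models $Q_\alpha$, extenders $E_\alpha$, and images $\delta_\alpha$ of $\delta$. Call an extender $E$ of $Q_\alpha$ \emph{bad} if $\mu<\crit(E)$, $\nu(E)\leq\delta_\alpha$, $\nu(E)$ is inaccessible in $Q_\alpha$, and $E$ induces an axiom which $D$ violates. The last clause means that for some sequence $\vec\psi\in Q_\alpha$ of length $\crit(E)$, consisting of propositional formulas in $Q_\alpha|\crit(E)$, the formulas in $i_E(\vec\psi)\rest\nu(E)$ lie in $Q_\alpha|\nu(E)$, and
\[ D\sats\bigvee\big(i_E(\vec\psi)\rest\nu(E)\big)\quad\text{but}\quad D\not\sats\bigvee\vec\psi.\]
Let $E_\alpha$ be the least bad extender, if there is one. Otherwise let $E_\alpha$ be the order $0$ total measure on $\delta_\alpha$.

In both cases $\nu(E_\alpha)$ is a cardinal of $Q_\alpha$, so there are no drops. An extender applied to $Q_\gamma$ has critical point at most $\delta_\gamma$, which gives $\nu(E_\alpha)\leq\delta_\beta$ for $\alpha<\beta$. Also,
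\begin{equation}\label{eq:bad}
\text{if }\alpha<\beta,\text{ then no bad extender of }Q_\beta\text{ has length}<\lh(E_\alpha).
\end{equation}
For if $E$ were one, then $\nu(E)\leq\nu(E_\alpha)$. So $\nu(E)$ would be inaccessible in $Q_\alpha$ and at most $\delta_\alpha$, and $E$ would have been bad at stage $\alpha$. Thus $\Tt$ is normal, and we continue it to length $\om_1+1$.

Take an elementary $\pi:\Hh\to H_\chi$, with $\Hh$ countable and transitive and $\Tt,D\in\rg(\pi)$. Let $\alpha=\crit(\pi)$. As in the comparison lemma, $\alpha<^\Tt\om_1$ and $i^\Tt_{\alpha\om_1}=\pi\rest Q_\alpha$. Let $E_\beta$ be the first extender used in this map. It is not bad. For given $\vec\psi$ as above, $i_{E_\beta}(\vec\psi)\rest\nu(E_\beta)$ is an initial segment of $\pi(\vec\psi)$, and $D\sats\bigvee\pi(\vec\psi)$ implies $D\cap\alpha\sats\bigvee\vec\psi$. So $\delta_\beta=\crit(E_\beta)=\alpha$. As $\alpha<\nu(E_\alpha)$, we must have $\beta=\alpha$, and therefore $\delta_{\om_1}=\om_1$. By (\ref{eq:bad}), $D$ is generic over $Q^*=Q_{\om_1}$.

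Each countable initial segment of $\Tt$ is definable from $Q$, $\Sigma$, countable ordinals and a proper initial segment of $D$. So $Q^*|\om_1\sub Y$. By the chain condition, every real of $Q^*[D]$ is computed from an element of $Q^*|\om_1$ and a proper initial segment of $D$, and hence lies in $Y$. Conversely, $D$ codes $Y\cap\HC$ and $Y\cap\Gamma$. So $\HC^{Q^*[D]}=Y\cap\HC$, and $Y\cap\Gamma$ witnesses $\varphi$ in $Q^*[D]$. The iteration map fixes $z$, so we are done by elementarity.
\end{proof}

For the converse, one normally uses $\mathrm{CH}$ to absorb all reals into an extension of an iterate. To win an iteration game it is enough to absorb the positions of one play.

\begin{lem}\label{lem:up}
Let $Q$ be adequate, as witnessed by $\mu<\delta$, and let $g$ be $Q$-generic for a poset in $Q|\delta$, possibly trivial. If $Q[g]\sats$ ``$N$ is a good $\om$-premouse'', then $N$ is good.
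\end{lem}

\begin{proof}
In $Q[g]$, $\delta$ is still a measurable Woodin cardinal. By Fact \ref{fact:woodin}, there is a $\Coll(\om,{<\delta})$-name $\tau\in Q[g]$ for an $(\om,\om_1,\om_1)$-strategy for $N$. Fix a strategy for stacks on $Q$ above $\mu$. Fix also a wellorder of $\HC$, with which to make all the choices below.

During a play on $N$, player II builds a stack on $Q$, with critical points ${\geq\delta}$. This produces countable models $Q_\alpha$ and maps $i_{\alpha\beta}$, which extend to the models $Q_\alpha[g]$. Let $\delta_\alpha=i_{0\alpha}(\delta)$; we will have $\crit(i_{\alpha\beta})=\delta_\alpha$ for $\alpha<\beta$. She also builds an increasing sequence of $Q_\alpha[g]$-generics $h_\alpha\sub\Coll(\om,{<\delta_\alpha})$. Write
\[ W_\alpha=Q_\alpha[g][h_\alpha]\quad\text{and}\quad\Lambda_\alpha=i_{0\alpha}(\tau)^{h_\alpha}.\]
The map $i_{\alpha\beta}$ lifts to an elementary map $W_\alpha\to W_\beta$ which is the identity on $\HC^{W_\alpha}$. Hence $\Lambda_\alpha\sub\Lambda_\beta$.

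She starts with $Q_0=Q$ and any generic $h_0$. Suppose she has $Q_\alpha,h_\alpha$, and let $p_\alpha$ be the sequence of the first $\alpha$ moves of the play. She applies the order $0$ measure on $\delta_\alpha$. In the ultrapower $Q'$ there is a Woodin cardinal $\eta$ strictly between $\delta_\alpha$ and its image. She next performs a countable genericity iteration of $Q'[g][h_\alpha]$ at $\eta$, with critical points above $\delta_\alpha$, making a real code for $p_\alpha$ generic \cite[\S7.2]{outline}. This is an iteration of $Q'$, and $Q_{\alpha+1}$ is its last model. The code is generic for a poset of size ${<\delta_{\alpha+1}}$. So by the absorption property of the L\'evy collapse, she can extend $h_\alpha$ to $h_{\alpha+1}$ with $p_\alpha\in\HC^{W_{\alpha+1}}$. If it is her turn on $N$, she plays $\Lambda_{\alpha+1}(p_\alpha)$.

At a countable limit $\lambda$ she takes the direct limit $Q_\lambda$, which is wellfounded, and sets $h_\lambda=\bigcup_{\alpha<\lambda}h_\alpha$. Then $\delta_\lambda=\sup_{\alpha<\lambda}\delta_\alpha$. Any maximal antichain of $\Coll(\om,{<\delta_\lambda})$ in $Q_\lambda[g]$ is the image of one from an earlier stage, and is equal to it by the chain condition. So $h_\lambda$ is generic.

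For every $\alpha<\om_1$, $W_{\alpha+1}$ satisfies that $p_\alpha$ is a countable position which follows the winning strategy $\Lambda_{\alpha+1}$. Since $W_{\alpha+1}$ is transitive, $p_\alpha$ is not a loss for player II in $V$.
\end{proof}

\section{Coding into good premice}\label{sec:coding}

Assume $(\dagger)$ throughout this section and the next. For a base $B$, or for $B=\emptyset$, take the least large segment of a $B$-mouse given by $(\dagger)$. Let $F(B)$ be the transitive collapse of its full Skolem hull of $B\cup\{B\}$. Then $F(B)$ is a large $B$-mouse with no large proper segment above $B$, and $\J(F(B))$ is a sound $B$-mouse which $\Sigma_1$-projects to $B$. By Fact \ref{fact:rel},
\begin{equation}\label{eq:F}
\begin{gathered}
\text{every sound }B\text{-mouse which projects to }B\text{ and is small}\\
\text{above }\OR^B\text{ is a proper segment of }F(B).
\end{gathered}
\end{equation}

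\subsection{Markers}

\begin{dfn}
A \emph{marker} is an $\om$-premouse of the form $\J(Q)$, where $Q$ is large and $\rho_1^{\J(Q)}=\om$. A \emph{successor} of $N$ is a marker $N'$ such that $N\pins N'$ and no marker lies strictly between them.

A \emph{marker limit} of a premouse $P$ is an ordinal $\beta\leq\OR^P$ which is a limit of heights of markers $N\pins P$. For such $\beta$, let $c^P(\beta)$ be the least $\om$-segment of $P$ of height ${\geq\beta}$, if there is one. An $\om$-premouse $N$ is \emph{marked} if it is a marker, or $N=c^N(\beta)$ for some marker limit $\beta$ of $N$.
\end{dfn}

\begin{lem}\label{lem:succ}
Let $N$ be a good marked $\om$-premouse. Then $F(N)$ is an adequate premouse, and $\J(F(N))$ is a good successor of $N$. Moreover, $N$ has a second good successor.
\end{lem}

\begin{proof}
We show by induction that each $Q$ with $N\pins Q\ins\J(F(N))$ is sound in the ordinary sense. We may assume that case (b) of Lemma \ref{lem:sound} holds, with $B=N$. Consider a hull $Z=Z_\gamma$ as there.

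Suppose $Z$ contains an ordinal ${\geq\OR^N}$. Then it contains a segment $Q'$ with $N\ins Q'\pins Q$. There is no marker strictly between $N$ and $Q$, by the minimality of $F(N)$. So if $N\neq Q'$ then $N$ is definable over $Q'$: it is either the last marker, or the first level at or above the supremum of the markers whose $n$th projectum is $\om$, for a suitable fixed $n$. Hence $N\in Z$, and so $Z=Q$.

Otherwise $Q$ is passive, since $\crit(F^Q)$ would belong to $Z$, and $Z=Q||\xi$ for some $\xi\leq\OR^N$. Then $t_\gamma$ is definable over $Q||\xi$, so $t_\gamma\in Q$. By Lemma \ref{lem:sound}, $Q$ is sound.

So $F(N)$ is adequate, and $\J(F(N))$ is a successor of $N$, which is good by Lemma \ref{lem:glue}. The statement ``$N$ has a good successor'' is $\Sigma^2_1$, so by Lemma \ref{lem:down} it holds in $F(N)$. By Lemma \ref{lem:up}, a witness $N'\in F(N)$ really is good. Clearly $N'\neq\J(F(N))$.
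\end{proof}

We will record a bit by choosing between two good successors. The following marker is then used to determine which choice stands for which bit. Fix a recursive enumeration of the sentences of the premouse language.

\begin{dfn}
Let $P$ be a premouse. Define segments $N^P_\xi\ins P$ for as long as possible, as follows. Let $N^P_0$ be the first marker, and $N^P_{\xi+1}$ the second marker strictly above $N^P_\xi$. For limit $\lambda$, let $N^P_\lambda=c^P(\sup_{\xi<\lambda}\OR^{N^P_\xi})$.

If $N^P_{\xi+1}=\J(Q)$ exists, look for the least sentence $\psi$ such that
\[ Q\sats\text{``}N^P_\xi\text{ has two good successors which disagree about }\psi\text{''}.\]
Set $d^P(\xi)=1$ if there is such a $\psi$ and it holds in the first marker of $P$ strictly above $N^P_\xi$. Otherwise set $d^P(\xi)=0$.
\end{dfn}

This recursion refers only to satisfaction in segments of $P$. So $d^P$ is computed correctly, by a fixed formula, in every transitive model of $\ZFC^-$ containing $P$. If $P\ins P'$ then $d^P\sub d^{P'}$.

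\subsection{The coding theorem}

\begin{tm}\label{tm:coding}
There is a function $s\mapsto N_s$, with domain $2^{<\om_1}$, such that:
\begin{enumerate}
\item\label{c:good} $N_s$ is a good marked $\om$-premouse,
\item\label{c:mono} if $s\subsetneq s'$ then $N_s\pins N_{s'}$,
\item\label{c:code} $s\sub d^{N_s}$, and
\item\label{c:small} for each marker limit $\beta$ of $N_s$, $c^{N_s}(\beta)$ is small above $\beta$.
\end{enumerate}
\end{tm}

\begin{proof}
For a limit base $B$, call a $B$-mouse \emph{relevant} if it is sound over $B$, projects to $B$, is small above $\OR^B$, and has the same reals as $B$. We construct $N_s$ by recursion on $\lh(s)$, maintaining two further conditions:
\begin{enumerate}[start=5]
\item\label{c:stages} $N^{N_s}_\xi=N_{s\rest\xi}$ for all $\xi\leq\lh(s)$, and
\item\label{c:cond} for each marker limit $\beta$ of $N_s$, every relevant $(N_s|\beta)$-mouse is a segment of $N_s$.
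\end{enumerate}
Let $N_\emptyset=\J(F(\emptyset))$.

Suppose we have $N_s$. By Lemma \ref{lem:succ}, there is a least sentence $\psi$ about which two good successors of $N_s$ disagree. Choose good successors $N^0\sats\neg\psi$ and $N^1\sats\psi$, and set
\[ N_{s^\frown e}=\J(F(N^e))\quad\text{for }e<2.\]
By Lemma \ref{lem:succ} again, this is a good successor of $N^e$, and $F(N^e)$ is adequate. By Lemmas \ref{lem:down} and \ref{lem:up}, $F(N^e)$ is correct about which sentences separate good successors of $N_s$. So it finds the same $\psi$, and the new bit decodes as $e$. No new marker limits have appeared, so all six conditions persist.

Now let $\lh(s)$ be a limit ordinal. Let $B=\bigcup_{\xi<\lh(s)}N_{s\rest\xi}$ and $\beta=\OR^B$. Then $B$ is a limit base whose $\om$-segments are good, and $\beta$ is a marker limit of $B$. Conditions \ref{c:small} and \ref{c:cond} hold in $B$ at every smaller marker limit. It suffices to find a good $\om$-premouse $N_s\trianglerighteq B$ such that $N_s=c^{N_s}(\beta)$, $N_s$ is small above $\beta$, and every relevant $B$-mouse is a segment of $N_s$.

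\medskip\noindent\textsc{Case 1.} $F(B)$ has a real which is not in $B$.

Let $Q$ be least with $B\ins Q\pins F(B)$ over which such a real is definable. By induction using Lemma \ref{lem:sound}, the proper segments of $Q$ are sound in the ordinary sense, and case (b) of that lemma holds for $Q$. We verify its criterion.

Suppose $Z=Z_\gamma\neq Q$. Then $\bar\beta=Z\cap\beta<\beta$. The next marker above any $\xi<\beta$ is $\rSigma_1$-definable from $\xi$, so $\bar\beta$ is a marker limit of $B$. Let $\bar B=B|\bar\beta$. If $Z\sub B$ then $Z=\bar B$ and $t_\gamma\in B$. Otherwise let $H$ be the collapse of $Z$. The uncollapse map sends $\bar\beta$ to $\beta$, so stacks on $H$ above $\bar\beta$ copy to stacks on $Q$ above $\beta$. Thus $H$ is a $k$-sound $\bar B$-mouse. It is finitely generated over $\bar B$, is small above $\bar\beta$, and has the same reals as $\bar B$. By Fact \ref{fact:rel}, its core $C$ over $\bar B$ is a relevant $\bar B$-mouse, and $t_\gamma$ is definable over $C$. Condition \ref{c:cond} at $\bar\beta$ gives $C\pins B$. So again $t_\gamma\in B$.

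Therefore $Q$ is an $\om$-premouse. It is good by Lemma \ref{lem:glue}, and it is small above $\beta$. A relevant $B$-mouse is a segment of $F(B)$ by (\ref{eq:F}), and it cannot properly extend $Q$, since it has no new reals. So we may take $N_s=Q$.

\medskip\noindent\textsc{Case 2.} $F(B)$ and $B$ have the same reals.

By Lemma \ref{lem:sound}, $W=F(B)$ is an ordinary premouse. It is adequate, and $\om_1^W=\beta$. We note three statements which hold in $W$:
\begin{enumerate}[label=(\roman*)]
\item Every proper $\om$-segment of $B$ is good.
\item For every marker limit $\bar\beta<\om_1$ of $B$, $c^B(\bar\beta)$ is small above $\bar\beta$.
\item (For each fixed relevant $B$-mouse $C$, which lies in $W$ by (\ref{eq:F}).) Every countable transitive structure which embeds elementarily into $C$ is a proper segment of $B$.
\end{enumerate}
Here (i) follows from Lemma \ref{lem:down}, and (ii) is condition \ref{c:small}. For (iii), let $\bar C$ be such a structure in $W$. Then $\bar\beta=\om_1^{\bar C}<\beta$ is a marker limit of $B$, and $\bar C$ is a relevant $(B|\bar\beta)$-mouse, by elementarity and copying. So condition \ref{c:cond} applies.

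Let $\eta$ be the least Woodin cardinal of $W$, and let $G$ be $W$-generic for the countable stationary tower $\QQ_{<\eta}$. We obtain an elementary $j:W\to W'\sub W[G]$, with $\crit(j)=\beta$ and $j(\beta)=\eta$, where $W'$ is transitive and closed under $\om$-sequences in $W[G]$; see \cite[\S2.7]{larson}. Then $B\pins j(B)$. Set
\[ N_s=c^{j(B)}(\beta).\]
By (i), $N_s$ is good in $W'$. Since $\HC^{W'}=\HC^{W[G]}$, it is good in $W[G]$, and so by Lemma \ref{lem:up} it is good. By (ii), it is small above $\beta$. Finally, let $C$ be a relevant $B$-mouse. It has size $\beta$ in $W$, so $C$ and $j\rest C$ belong to $W'$ and are countable there. By (iii), $C\pins j(B)$. No segment of $C$ of height ${\geq\beta}$ projects to $\om$, by the case hypothesis. So $C\pins N_s$.
\end{proof}

The conclusion of Theorem \ref{tm:coding} is a $\Sigma^2_1$ sentence: the function, together with a choice of strategies for its values, is coded by one subset of $\HC$.

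\section{Failure of solidity and universality}\label{sec:main}

\begin{tm}\label{tm:main}
Assume $(\dagger)$. There is a countable, type 1, $(0,\om_1,\om_1)$-iterable premouse $M$ with $\rho_1^M=\om$ such that:
\begin{enumerate}
\item $M$ is not $1$-solid,
\item $M$ is not $1$-universal, and
\item $M=\Hull_1^M(\{x\})$ for some ordinal $x$, but $M$ is not an iterate of its first core.
\end{enumerate}
Moreover, there are sound, $(\om,\om_1,\om_1)$-iterable premice $H,H^*$ and an elementary map $H\to H^*$ with critical point $\rho=\rho_\om^H$, such that $H^*|\rho$ is passive but $H$ is not a segment of $H^*$.
\end{tm}

\begin{proof}
Let $R$ witness $(\dagger)$ for $B=\emptyset$, and let $\kappa$ be its least measurable cardinal. Let $S_0\pins R$ be the least active segment whose active extender has critical point $\kappa$. By the initial segment condition, $S_0$ is type 1. Let $t=\Th_1^{S_0}(\kappa)$.

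\begin{clm}\label{clm:t}
$t\notin S_0$ and $S_0=\Hull_1^{S_0}(\kappa)$.
\end{clm}
\begin{proof}
Let $C=\cHull_1^{S_0}(\kappa)$. The hull contains $\kappa$, so $C$ is active with critical point $\kappa$. Both $C$ and $S_0$ belong to $R$, so neither projects below $\kappa$. Thus $C$ is sound with $\rho_1^C=\kappa$. If $t\in S_0$ then $C\in S_0$. Since $\kappa$ is a cardinal of $S_0$, condensation \cite[Theorem 1.1]{fsfni} then gives $C\pins S_0$, contrary to the choice of $S_0$. So $\rho_1^{S_0}=\kappa$ and $p_1^{S_0}=\emptyset$. Now use the soundness of $S_0$.
\end{proof}

Let $S_{n+1}=\Ult_0(S_n,F^{S_n})$, with ultrapower map $i_n$, and let $\kappa_n=\crit(F^{S_n})$, so $\kappa_0=\kappa$. Each $S_n$ belongs to $R$, is $(0,\om_1,\om_1+1)^*$-iterable, and has the same subsets of $\kappa$ as $S_0$. The Shift Lemma gives $0$-embeddings
\[ \sigma_n:S_{n+1}\to S_{n+2},\qquad \sigma_n\big(i_n(f)(\kappa_n)\big)=i_{n+1}(i_n(f))(\kappa_{n+1}),\]
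with $\crit(\sigma_n)=\kappa_n$ and $\sigma_n(\kappa_n)=\kappa_{n+1}$.

By the choice of $\kappa$ and $S_0$, and by elementarity, $S_n$ has no total extender with critical point below $\kappa_n$, and its only extender with critical point $\kappa_n$ is the active one. It follows that $\kappa_n$ is an inaccessible strong cutpoint of $S_{n+1}$. For an extender of $S_{n+1}$ violating this would either be total, or be on the internal sequence of $S_n$ with critical point $\kappa_n$.

For every $\xi<\kappa$, $R$ has a large proper segment whose measurable cardinals all exceed $\xi$. In a mouse, the segments at uncountable cardinals are $\Sigma_1$-elementary in its passive reduct. So $R|\kappa$ has such a segment for each $\xi<\kappa$. Hence the corresponding statement holds of $S_1|\kappa_1$, and then also of $S_1|\kappa^{+S_1}$. Fix a large $Q\pins S_1|\kappa_1$ whose measurable cardinals exceed $\kappa^{+S_1}$. Then $Q$ is adequate.

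Let $g$ be $R$-generic for $\Coll(\om,{<\kappa_2})$, and for $n\leq 2$ let $g_n$ be its restriction to $\Coll(\om,{<\kappa_n})$. By the chain condition,
\begin{equation}\label{eq:HC}
\HC^{Q[g_0]}=\HC^{S_1[g_0]}=\HC^{R[g_0]}.
\end{equation}

\begin{clm}\label{clm:P0}
There is a type 1 premouse $P_0\in R[g_0]$ with universe $S_1[g_0]$, so that $\om_1^{P_0}=\kappa$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\kappa$ is a strong cutpoint of $P_0$, and $P_0$ is $(0,\om_1,\om_1+1)^*$-iterable above $\kappa$,
\item $Q[g_0]\sats$ ``every proper $\om$-segment of $P_0|\kappa$ is good'', and
\item $t$ reduces to $\Th_1^{P_0}(\kappa)$ by a recursive translation of formulas.
\end{enumerate}
\end{clm}
\begin{proof}
By Lemma \ref{lem:down}, the conclusion of Theorem \ref{tm:coding} holds in $Q[g_0]$. From now on, $s\mapsto N_s$ denotes a witness in that model. It has a name which is a subset of $S_1|\kappa$. Choose $\theta\in(\kappa,\kappa^{+S_1})$ such that $S_1|\theta$ contains this name and projects to $\kappa$. Then $\theta$ is a strong cutpoint of $S_1$. Let $b=(S_1|\theta,g_0)$, and let $L^*$ be the least level of the constructible hierarchy over $b$ which satisfies $\ZFC^-$. Let $\zeta$ be its height. Then $\zeta<\kappa^{+S_1}$, and $S_1$ has no extenders indexed in $(\theta,\zeta]$.

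In $L^*$, choose $X_0\in 2^\kappa$ which codes $b$ in some fixed standard way, and an enumeration $\langle r_\xi\rangle_{\xi<\kappa}$ of $2^\om\cap S_1[g_0]$. Define $X\in 2^\kappa$ by
\[ X(\om\xi+2n)=X_0(\om\xi+n)\quad\text{and}\quad X(\om\xi+2n+1)=r_\xi(n).\]
Let
\[ A=\bigcup_{\xi<\kappa}N_{X\rest\xi}.\]
Then $A\in L^*$ is a limit base of height $\kappa$, with cofinally many markers, and $d^A=X$. Each $X\rest\xi$ is computed inside a large segment of $A$. So $A$ contains every real of $S_1[g_0]$. Also, $b$ is defined from $A$, by a fixed formula, in any transitive model of $\ZFC^-$ containing $A$. Therefore $L^*$ is also the least level over $A$ which satisfies $\ZFC^-$.

Define $P_0$ by putting $P_0|\kappa=A$, using no extenders with index in $[\kappa,\zeta]$, and using the extenders of the $b$-premouse $S_1[g_0]$ of Fact \ref{fact:generic} above $\zeta$. From $\zeta$ on, the two hierarchies have the same universes and the same extenders. By the minimality of $L^*$, each of $A,b$ is definable over $L^*$ from the other and ordinals below $\kappa$. So at levels above $\zeta$, hulls over $A$ and hulls over $b$ coincide. The levels up to $\zeta$ are just those of the constructible hierarchy over $A$. Thus $P_0$ is an $A$-premouse, and (a) holds. It has the same reals as $A$, so by induction using Lemma \ref{lem:sound}, it is an ordinary premouse. Clause (b) holds by the choice of the $N_s$.

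For (c), we have $t=\Th_1^{S_1}(\kappa)$. By Fact \ref{fact:generic}, $t$ reduces to $\rSigma_1$ truth in $P_0$ about $b$ and ordinals below $\kappa$. But $A=P_0|\om_1^{P_0}$ is definable over $P_0|\kappa_1$, hence so is $b$, and $\kappa_1$ is the critical point of the active extender. So $b$ is $\rSigma_1$-definable over $P_0$ without parameters.
\end{proof}

For $n<2$, $\sigma_n$ fixes the conditions in $g_n$, and so lifts to a cofinal map $S_{n+1}[g_n]\to S_{n+2}[g_{n+1}]$. Define $P_1$ and $P_2$ as we defined $P_0$, using the images of $b$ and $A$. The lifted maps preserve the levels of these structures and the fragments of their active extenders. So they are $0$-embeddings
\[ \pi_n:P_n\to P_{n+1},\qquad\crit(\pi_n)=\kappa_n=\om_1^{P_n}.\]
Let $M=P_2$, a premouse with universe $S_3[g]$.

\begin{clm}
$M$ is $(0,\om_1,\om_1)$-iterable.
\end{clm}
\begin{proof}
Above $\kappa_2$, $M$ inherits iterability from $S_3$, just as in Claim \ref{clm:P0}. The segment $Q'=\sigma_1(\sigma_0(Q))$ of $S_3$ is adequate, and its measurable cardinals exceed $\kappa_2$. By elementarity, $Q'[g]$ satisfies that every proper $\om$-segment of $M|\kappa_2$ is good. By Lemma \ref{lem:up}, they are good. Now apply Lemma \ref{lem:glue}.
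\end{proof}

\begin{clm}
$\rho_1^M=\om$, $p_1^M=\{\kappa\}$, and $M$ is not $1$-solid.
\end{clm}
\begin{proof}
First, $t\notin M$. For suppose $t=\tau^g$ with $\tau\in S_3$. Since $t\in R$ and $g$ is $R$-generic, some condition forces $\tau=\check t$ over $R$. From that condition and $\tau$ we can compute $t$ in $S_3$. So $t\in S_0$, contrary to Claim \ref{clm:t}. By Claim \ref{clm:P0}(c), it follows that
\begin{equation}\label{eq:missing}
\Th_1^M(\kappa)=\Th_1^{P_0}(\kappa)\notin M.
\end{equation}
The least surjection $\om\to\kappa$ in $M$ is $\rSigma_1$-definable from $\kappa$. Using it, $\Th_1^M(\kappa)$ can be computed from $\Th_1^M(\{\kappa\})$. So the latter is not in $M$ either. Hence $\rho_1^M=\om$ and $p_1^M\leq\{\kappa\}$.

If $r\sub\kappa$ is finite, then $\Th_1^M(r)=\Th_1^{P_0}(r)$ is coded by a real of $R[g_0]$. By (\ref{eq:HC}) this real belongs to $P_0|\kappa=M|\kappa$. So $p_1^M=\{\kappa\}$, and (\ref{eq:missing}) says that the solidity witness is missing.
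\end{proof}

\begin{clm}
$M$ is not $1$-universal, and is not an iterate of its first core, although $M=\Hull_1^M(\{\kappa_1\})$.
\end{clm}
\begin{proof}
Since $\kappa<\crit(\pi_1)$, we have $\Hull_1^M(\{\kappa\})\sub\rg(\pi_1)$. So every real of the core of $M$ belongs to $P_1$. But $M$ has a real which codes $\kappa_1=\om_1^{P_1}$. So $M$ is not $1$-universal. An iterate of the core has no new reals, so $M$ is not such an iterate.

Let $Z=\Hull_1^M(\{\kappa_1\})$. Then $\kappa_1+1\sub Z$, as $\kappa_1$ is countable in $M$. Also $Z$ contains $\kappa_2$ and the image of $b$, and hence $g$, as in the proof of Claim \ref{clm:P0}(c). So $Z$ is closed under the $\rSigma_1$ Skolem functions of $S_3$. By Claim \ref{clm:t}, $S_3=\Hull_1^{S_3}(\kappa\cup\{\kappa_0,\kappa_1,\kappa_2\})$. So $S_3\cup\{g\}\sub Z$, and therefore $Z=M$.
\end{proof}

It remains to refute condensation. There is a large segment of $S_1|\kappa^{+S_1}$ whose measurable cardinals exceed $\zeta$, and the segment of $P_0$ of the same height is also large. Let $H^*\pins P_0$ properly extend it, with $\rho_\om^{H^*}=\kappa$. Working in $P_0$, let $H$ be the collapse of a countable elementary substructure of $H^*$. Then $H$ is sound, and the uncollapse map has critical point $\rho=\om_1^H=\rho_\om^H$. Both $H$ and $H^*$ embed elementarily into a proper segment of $M$, so they are $(\om,\om_1,\om_1)$-iterable.

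By elementarity, $\rho$ is a marker limit of $A$, so $H^*|\rho$ is passive, and $H$ is not small above $\rho$. Suppose $H\ins H^*$. Then $H\pins A$, as $H$ is countable in $P_0$. Since no segment of $H$ of height ${\geq\rho}$ projects to $\om$, we get $H\pins c^A(\rho)$. This contradicts clause \ref{c:small} of Theorem \ref{tm:coding}, which is absolute between $Q[g_0]$ and $V$.
\end{proof}

\section{Premice for which \texorpdfstring{$\om_1$}{omega1}-iterability suffices}\label{sec:positive}

Say that a premouse is \emph{below a measurable Woodin} if it has no active segment $P$ such that $\crit(F^P)$ is Woodin in $P$. The proof of the next theorem uses the familiar method of finding a branch by reflecting a failure of Woodinness; compare \cite{msw}. Here that failure is supplied by the other side of a comparison.

\begin{tm}\label{tm:positive}
Let $m<\om$ and let $M$ be an $m$-sound, $(m,\om_1)$-iterable premouse. Let $K$ be an $\om$-mouse below a measurable Woodin which is not a segment of $M$. Then $M$ is $(m+1)$-solid and $(m+1)$-universal. If $M$ is countable then it is $(m,\om_1+1)$-iterable.
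\end{tm}

\begin{proof}
Solidity and universality are first order, and the hypotheses pass to the collapse of a countable elementary substructure of $M$. So by Fact \ref{fact:source}, it suffices to prove the last sentence. Compare $K$ with $M$, forming padded trees $\Tt$ on $K$ and $\Uu$ on $M$.

Suppose the comparison reaches length $\om_1$. The lengths of the extenders used are unbounded in $\om_1$, so both sides move cofinally often. Extend $\Tt$ to length $\om_1+1$ by the strategy for $K$. Take an elementary $\pi:\Hh\to H_\chi$, where $\chi$ is large, $\Hh$ is countable and transitive, and both trees are in $\rg(\pi)$. Let $\alpha=\crit(\pi)$. Then $\delta(\Uu\rest\alpha)=\alpha$, $M^\Tt_\alpha\in\Hh$, and $\alpha$ is the critical point of an extender $E=E^\Tt_\beta$, with $\beta\geq\alpha$, used on the branch to $\om_1$.

Iterates of $K$ are below a measurable Woodin. So there is $A\sub\alpha$ in $M^\Tt_\beta|\lh(E)$ witnessing that $\alpha$ is not Woodin there. By the agreement between models in a comparison, $A$ belongs to $M^\Tt_\alpha$, hence to $\Hh$, and $A$ also belongs to $M^\Uu_\alpha$.

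The branch uniqueness theorem \cite[Theorem 6.10]{outline} says that if $\alpha$ and $A$ lie in the wellfounded parts of the models of two distinct cofinal branches of $\Uu\rest\alpha$, then some ordinal is $A$-reflecting in $\alpha$. The extenders witnessing this are on the sequence of the common part model. So $c=[0,\alpha)^\Uu$ is the only cofinal branch whose model has $\alpha$ and $A$ in its wellfounded part. The existence of such a branch is $\Sigma^1_1$ in codes for $\Uu\rest\alpha$ and $A$. Hence $c$ belongs to every $\Coll(\om,\alpha)$-generic extension of $\Hh$, and so $c\in\Hh$.

Now $\pi(c)$ is a cofinal branch of $\Uu$. Its model is wellfounded, because $\om_1$ has uncountable cofinality. So we have a comparison of countable premice of length $\om_1+1$, which the proof of the comparison lemma rules out.

Thus the comparison ends at a countable stage, with final models $K^*$ and $M^*$. One side does not drop in model or degree along its main branch, and its final model is a segment of the other. Suppose this is the $K$ side. Since $\rho_\om^K=\om$, $\Tt$ uses no extenders, and $K\ins M^*$. Then $\Uu$ uses an extender, so $M^*$ is not an $\om$-premouse, and its $\om$-segments are segments of $M$. This contradicts the choice of $K$.

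So there is an $m$-embedding $M\to M^*\ins K^*$. If $M^*=K^*$, then $m$ is at most the final degree of $\Tt$, since $K^*$ is $m$-sound. By \cite[Corollary 9.4]{stacks}, every $\om$-mouse is $(\om,\om_1,\om_1+1)^*$-iterable. So $M^*$ is $(m,\om_1+1)$-iterable, and by copying, so is $M$.
\end{proof}

\begin{cor}\label{cor:tame}
Assume $(\dagger)$, or just that there is a large mouse. Let $M$ be an $m$-sound, $(m,\om_1)$-iterable premouse, no segment of which satisfies $\ZFC$ + ``there is a Woodin limit of Woodin cardinals''. Then $M$ is $(m+1)$-solid and $(m+1)$-universal. In particular this holds if $M$ is tame.
\end{cor}

\begin{proof}
In a large mouse, take the least active segment $P$ whose critical point $\mu$ is Woodin in $P$. Then $P|\mu$ satisfies the stated theory. Let $Q$ be the collapse of its Skolem hull of $\emptyset$. Then $\J(Q)$ is an $\om$-mouse below a measurable Woodin, and it is not a segment of $M$.
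\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under $(\dagger)$, then, $\om_1$-iterability does not imply solidity or universality, and every counterexample contains all $\om$-mice below a measurable Woodin. The following questions remain.

\begin{ques}
Assume $(\dagger)$ and let $m>0$. Is there an $m$-sound, $(m,\om_1,\om_1)$-iterable premouse which is not $(m+1)$-solid?
\end{ques}

We chose $S_0$ to have no earlier measures on $\kappa$, so that $\kappa$ would become a strong cutpoint. This choice forces the degree to be $0$. At higher degrees one would have to remove those measures, perhaps by a form of $\star$-translation \cite{star}.

\begin{ques}
Do Dodd-soundness, or the initial segment condition for pseudo-premice, follow from $\om_1$-iterability?
\end{ques}

\begin{ques}
Does $\ZFC$ alone prove that every tame $(0,\om_1)$-iterable premouse is $1$-solid?
\end{ques}

\end{document}
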